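\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Free subgroups of groups satisfying the weight test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a nonempty finite presentation with at least as many relators as generators. We prove that if it satisfies Gersten's weight test with positive weights, then the group it defines contains a nonabelian free subgroup. Zero weights are allowed when there are more relators than generators. We deduce this from a theorem about actions on nonpositively curved angled complexes, which are not assumed to carry a metric. We also show that a finitely generated torsion group fixes a point whenever it acts on a simply connected triangle complex that satisfies the weight test with finitely many angles.
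\end{abstract}

\maketitle

\section{Introduction}

The weight test of Gersten \cite{Ger}, see also Pride \cite{Pri}, is one of the standard ways of proving that a presentation is aspherical. One assigns an angle to every corner of every $2$-cell. The angles of a $k$-gon have to add up to at most $(k-2)\pi$, and every cycle in the link of a vertex has to have length at least $2\pi$. In this paper angles are always nonnegative. Every piecewise Euclidean CAT$(0)$ $2$-complex satisfies the test. However, the test does not involve lengths of edges, and it applies to groups that are far from being CAT$(0)$, such as the Baumslag--Solitar groups.

Groups acting nicely on nonpositively curved spaces are expected to satisfy the Tits Alternative. Its weak form says that the group itself is virtually solvable or contains a nonabelian free subgroup. This is known for the classical small cancellation groups and for $2$-dimensional CAT$(0)$ complexes, but to our knowledge it is open for the weight test. Presentations with few relators yield free subgroups for algebraic reasons \cite{BP}. Our first result deals with presentations having many relators.

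\begin{theorem}\label{thm:A}
Let $G$ be defined by a finite presentation with $n\geq 1$ generators and $m\geq n$ relators that satisfies the weight test. If $m=n$, assume that all angles are positive. Then $G$ contains a nonabelian free subgroup.
\end{theorem}

The bound $m\geq n$ is sharp. The presentation $\langle a,b\mid bab^{-1}a^{-2}\rangle$ of a solvable group satisfies the test, with the angle $\pi$ between the two letters $a^{-1}$ and the angle $\frac{\pi}{2}$ at the other corners. The same angles work for Higman's presentation $\langle a_i,\ i\in\Z/4\mid a_{i+1}a_ia_{i+1}^{-1}a_i^{-2}\rangle$. Thus Theorem~\ref{thm:A} covers groups that have distorted cyclic subgroups and no proper subgroups of finite index.

\begin{cor}\label{cor:B}
Suppose that a finite presentation with $n\geq1$ generators and $m\neq n-1$ relators satisfies the weight test with positive angles. Then the group it defines contains a nonabelian free subgroup. In particular, this holds for every cyclic presentation satisfying the weight test with positive angles.
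\end{cor}

Theorem~\ref{thm:A} is a special case of a statement about actions. In it the complex need not be locally finite, and the stabilisers of cells may be arbitrary.

\begin{theorem}\label{thm:C}
Let $X$ be a simply connected triangle complex satisfying the weight test with finitely many angles. Let a group $G$ act on $X$ without inversions, preserving angles. Let $Y$ be an invariant subcomplex with $e$ orbits of edges and $f$ orbits of triangles, where $1\leq e\leq f<\infty$. If $e=f$, assume that all angles in $Y$ are positive. Then $G$ contains a nonabelian free subgroup.
\end{theorem}

The same tools give a fixed point theorem. It confirms, for torsion groups acting on angled complexes, the general conjecture of Haettel and Osajda \cite{HO} on actions on nonpositively curved complexes.

\begin{theorem}\label{thm:D}
Let $X$ be a simply connected triangle complex satisfying the weight test with finitely many angles. Every finitely generated torsion group acting on $X$ by angle-preserving automorphisms fixes a point.
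\end{theorem}

We do not obtain the whole Tits Alternative for the weight test. We leave out presentations with $m=n-1$, where the question is a case of the general one about groups of deficiency one (see \cite{Wil}), and presentations with $m=n$ that require a zero angle. For subgroups our conclusion holds only under the counting hypothesis of Theorem~\ref{thm:C}.

\subsection*{Related results}
Free subgroups of small cancellation groups were studied by Collins \cite{Col} and by Edjvet and Howie \cite{EH}, among others. The results closest to Theorem~\ref{thm:C} are due to Ballmann and Brin \cite{BB} and to Osajda and Przytycki \cite{OP21,OP22}. In \cite{OP22} the Tits Alternative is proved for groups acting on CAT$(0)$ triangle complexes with a bound on the order of cell stabilisers. From these papers we take the idea of building a free group out of geodesics that meet a branching edge perpendicularly, and of finding such geodesics by recurrence. In the CAT$(0)$ setting recurrence comes from the Liouville measure, whose invariance depends on an edge having the same length in all adjacent triangles. Angled complexes have no such lengths, and our main task is to find a substitute.

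For CAT$(0)$ triangle complexes Theorem~\ref{thm:D} is a result of Norin, Osajda and Przytycki \cite{NOP}, who also use rational angles to close up trajectories. Corson \cite{Cor} proved a fixed point theorem for finite groups acting on diagrammatically reducible complexes. For recent work on torsion groups acting on CAT$(0)$ spaces of higher dimension see \cite{HIJKW}.

\subsection*{Idea of the proof of Theorem~\ref{thm:C}}
The weight test is a system of linear inequalities, so we may assume that all angles are rational multiples of $\pi$. We follow a direction from triangle to triangle, without recording where it crosses the edges. This gives \emph{straight galleries}. They never return to a triangle, and modulo $G$ they are paths in a finite directed graph.

We then look for lengths on the \emph{sides} of triangles, allowing different sides of one edge to have different lengths. We only require that the sides of each edge can be matched with each other. Such lengths define a circulation on the finite graph. By linear programming duality there are two possibilities. In the first, three sides of some edge are pairwise matched. Then perpendicular galleries return to the orbit of this edge and assemble into a theta graph, whose fundamental group embeds in $G$. In the second, there is a vector in each triangle such that at most one of these vectors points towards any given edge. Counting then shows that there are too few triangles.

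\subsection*{Structure of the paper}
Section~\ref{sec:def} fixes the terminology. In Section~\ref{sec:rat} we make the angles rational. Straight galleries are introduced in Section~\ref{sec:gal}, and their recurrence is studied in Section~\ref{sec:rec}. Theorems~\ref{thm:C} and~\ref{thm:D} are proved in Section~\ref{sec:CD}, and Theorem~\ref{thm:A} and Corollary~\ref{cor:B} in Section~\ref{sec:A}.

\section{Basic definitions}\label{sec:def}

All complexes are combinatorial $2$-complexes in the sense of \cite{MW}. Thus each $2$-cell is a polygon attached along a closed edge path. The edges and vertices of this polygon are the \emph{sides} and \emph{corners} of the $2$-cell. Each side lies \emph{over} an edge of the complex, and two sides of one $2$-cell may lie over the same edge. In a \emph{triangle complex} every $2$-cell has three sides. A group acts \emph{without inversions} if an element that maps a cell to itself fixes that cell pointwise.

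The \emph{link} of a vertex $v$ is the graph whose vertices are the ends of edges at $v$ and whose edges are the corners at $v$. A complex is \emph{angled} if each corner carries a nonnegative number, its \emph{angle}. We use the angles as lengths of edges in links. A complex has \emph{finitely many angles} if these numbers form a finite set.

\begin{df}
An angled complex satisfies the \emph{weight test} if:
\begin{enumerate}
\item[(W1)] the sum of the angles of every $2$-cell with $k$ sides is at most $(k-2)\pi$;
\item[(W2)] every immersed cycle in a link has length at least $2\pi$.
\end{enumerate}
A presentation satisfies the weight test if its presentation complex does, for some choice of angles.
\end{df}

We use the curvature assumption only through the following standard fact.

\begin{lm}\label{lm:GB}
Let $X$ be a simply connected complex satisfying the weight test, and let $c$ be an embedded cycle in its $1$-skeleton. For a vertex $p$ of $c$, let $d_p$ be the distance in the link of $p$ between the two ends of edges belonging to $c$. Then
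$$\sum_{p\in c}(\pi-d_p)\geq 2\pi.$$
\end{lm}

\begin{proof}
By the Lyndon--van Kampen lemma \cite[Lemma 2.17]{MW}, the cycle $c$ bounds a reduced disc diagram $D\to X$. As $c$ is embedded, $D$ is homeomorphic to a disc. As the diagram is reduced, it induces immersions on links. Pull the angles back to $D$, and let $a(v)$ be the sum of the angles at a vertex $v$. Euler's formula and (W1) give
$$\sum_{v\notin\partial D}(2\pi-a(v))+\sum_{p\in\partial D}(\pi-a(p))\geq 2\pi.$$
The first sum is nonpositive by (W2), and $a(p)\geq d_p$ for $p\in\partial D$.
\end{proof}

\section{Rational angles}\label{sec:rat}

\begin{df}
A triangle complex satisfying the weight test is \emph{normalised} if the angles of each triangle add up to $\pi$, and there is an even integer $N$ such that all angles are integer multiples of $\frac{\pi}{N}$.
\end{df}

\begin{lm}\label{lm:rat}
Let $X$ be a triangle complex satisfying the weight test with finitely many angles. The angles can be changed so that $X$ becomes normalised, positive angles remain positive, and angle-preserving automorphisms remain angle-preserving.
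\end{lm}

\begin{proof}
Let $a_1\pi,\ldots,a_k\pi$ be the distinct positive angles. By Dickson's lemma, the set
$$M=\Big\{\mu\in\Z_{\geq0}^k : \sum_i\mu_ia_i\geq 2\Big\}$$
has a finite subset $M_0$ such that every element of $M$ is coordinatewise at least some element of $M_0$. Choose a rational $\delta>0$ smaller than all $a_i$. Consider the following conditions on $b\in\R^k$:
\begin{itemize}
\item $b_i\geq\delta$ for all $i$;
\item $\sum_i\mu_ib_i\geq2$ for all $\mu\in M_0$;
\item $\sum_i\mu_ib_i\leq1$ for all $\mu\in\Z_{\geq0}^k$ with $\sum_i\mu_i\leq3$ and $\sum_i\mu_ia_i\leq1$.
\end{itemize}
This is a finite system of inequalities with rational coefficients. It has the solution $(a_i)$, so it has a rational solution $(b_i)$. Replace each angle $a_i\pi$ by $b_i\pi$ and leave zero angles unchanged. The weight test still holds. Finally, in each triangle increase the three angles by the same amount to make their sum $\pi$. The resulting angles form a finite set of rational multiples of $\pi$.
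\end{proof}

\begin{lm}\label{lm:bar}
The barycentric subdivision of a normalised complex $X$ has a normalised structure on which every group of angle-preserving automorphisms of $X$ acts without inversions, preserving angles.
\end{lm}

\begin{proof}
Each small triangle contains half of a corner of $X$, say of angle $\alpha$. Give it the angle $\frac{\alpha}{2}$ there, the angle $\frac{\pi}{2}$ at the midpoint of the edge, and the angle $\frac{\pi-\alpha}{2}$ at the centre of the triangle. Links of old vertices are only subdivided. The link of a midpoint consists of arcs of length $\pi$ with common endpoints. The link of a centre is a cycle of length $2\pi$. Automorphisms of $X$ preserve the three kinds of vertices, so there are no inversions.
\end{proof}

\section{Straight galleries}\label{sec:gal}

In this section and the next one, $X$ is a simply connected normalised complex, and $G$ acts on $X$ without inversions, preserving angles. We orient the edges of $X$ in a $G$-invariant way. Let $\Omega\subset\R^2$ be the set of unit vectors whose argument is a multiple of $\frac{\pi}{N}$.

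Let $T$ be a triangle with sides $\sigma_1,\sigma_2,\sigma_3$, and let $\alpha_i$ be the angle between $\sigma_i$ and $\sigma_{i+1}$, with indices in $\Z/3$. Choose $w_1,w_2,w_3\in\Omega$ such that $w_{i+1}$ is the rotation of $w_i$ through $\pi-\alpha_i$. This is possible because these three numbers add up to $2\pi$. We regard $w_i$ as the direction in which the boundary of $T$ traverses $\sigma_i$. The \emph{inward normal} $n_{\sigma_i}\in\Omega$ is the rotation of $w_i$ through $\frac{\pi}{2}$. The \emph{tangent} $t_{\sigma_i}=\pm w_i$ is the vector that agrees with the orientation of the edge under $\sigma_i$. Since there are no inversions, we can make these choices so that $n_{g\sigma}=n_\sigma$ and $t_{g\sigma}=t_\sigma$ for all $g\in G$.

For a side $\sigma$ of $T$, let $\lambda_\sigma$ be the sine of the opposite angle. If the angles of $T$ are $0,0,\pi$, put instead $\lambda_\sigma=2$ for the side opposite to $\pi$, and $\lambda_\sigma=1$ for the other two. In all cases
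\begin{equation}\label{eq:close}
\sum_{\sigma\subset T}\lambda_\sigma n_\sigma=0,
\end{equation}
the coefficients are nonnegative, and at least two of them are positive. If the angles of $T$ are positive, then the $\lambda_\sigma$ are the side lengths of a nondegenerate Euclidean triangle.

A unit vector $\omega$ \emph{enters} $T$ through $\sigma$ if $\langle\omega,n_\sigma\rangle>0$, and \emph{leaves} $T$ through $\sigma$ if $\langle\omega,n_\sigma\rangle<0$.

\begin{lm}\label{lm:angle}
Suppose that $\omega$ enters $T$ through $\sigma$ and leaves through $\sigma'$. Let $\alpha$ be the angle of the corner between these sides, and let $\rho=\pm t_\sigma$ and $\rho'=\pm t_{\sigma'}$ point towards that corner. Then
$$\angle(\omega,\rho)+\angle(-\omega,\rho')+\alpha=\pi.$$
\end{lm}

\begin{proof}
After an isometry of $\R^2$, the vectors $-\rho$, $n_\sigma$, $-\rho'$, $n_{\sigma'}$ have arguments $0$, $\frac{\pi}{2}$, $\alpha$, $\alpha-\frac{\pi}{2}$. The assumption says that $\omega$ has argument $\vartheta\in(\alpha,\pi)$. The two angles are then $\pi-\vartheta$ and $\vartheta-\alpha$.
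\end{proof}

\begin{df}
A \emph{straight gallery} is a sequence of triangles $T_i$ with unit vectors $\omega_i$ and sides $\sigma_i^-,\sigma_i^+$ of $T_i$, such that:
\begin{enumerate}
\item $\omega_i$ enters $T_i$ through $\sigma_i^-$ and leaves through $\sigma_i^+$;
\item $\sigma_i^+$ and $\sigma_{i+1}^-$ are distinct sides over the same edge;
\item $\langle\omega_i,t_{\sigma_i^+}\rangle=\langle\omega_{i+1},t_{\sigma_{i+1}^-}\rangle$.
\end{enumerate}
\end{df}

Translates of a straight gallery under $G$ are straight. So is its \emph{reverse}, in which the order is reversed and each $\omega_i$ is replaced by $-\omega_i$.

\begin{pr}\label{pr:inj}
The triangles of a straight gallery are pairwise distinct.
\end{pr}

\begin{proof}
Otherwise there is a straight gallery $T_0,\ldots,T_k$ with $k\geq1$, where $T_0=T_k$ and $T_1,\ldots,T_k$ are distinct. Write $T=T_0$, $\sigma=\sigma_k^-$ and $\sigma'=\sigma_0^+$. For $0\leq i<k$ choose an interior point $p_i$ of the edge under $\sigma_i^+$. We choose these points pairwise distinct, except that $p_0=p_{k-1}$ if $\sigma=\sigma'$. Note that $\sigma=\sigma'$ is possible only for $k\geq2$.

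We subdivide $X$. Make each $p_i$ a vertex, and give all the new corners the angle $\pi$. For $0<i<k$ cut $T_i$ along a new edge, joining the point over $p_{i-1}$ on $\sigma_i^-$ to the point over $p_i$ on $\sigma_i^+$. This edge splits two corners of angle $\pi$. In the piece containing the corner between $\sigma_i^-$ and $\sigma_i^+$, assign to them the two angles from Lemma~\ref{lm:angle}. In the other piece assign the supplementary angles.

If $\sigma\neq\sigma'$, we also cut $T$, from the point over $p_{k-1}$ on $\sigma$ to the point over $p_0$ on $\sigma'$. Here we use the angle $\frac{\pi-\alpha}{2}$ twice in place of the angles from Lemma~\ref{lm:angle}, where $\alpha$ is the angle between $\sigma$ and $\sigma'$.

Every $2$-cell of the subdivision satisfies (W1) with equality. Links of old vertices do not change. The link of $p_i$ consists of two poles joined by arcs of length $\pi$, one for each side over the edge containing $p_i$. So the subdivision satisfies the weight test. The edges along which we have cut form an embedded cycle $c$, and we estimate the sum in Lemma~\ref{lm:GB}.

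Let $0<i<k-1$. The two ends of edges of $c$ at $p_i$ lie on different arcs of the link. By condition (3), their distances from one pole are $\pi-\theta$ and $\theta$ for some $\theta$. Hence $d_{p_i}=\pi$, and $p_i$ contributes zero.

If $p_0=p_{k-1}$, then the sum is at most $\pi$. If $p_0\neq p_{k-1}$, then at each of these two vertices the two ends lie on different arcs. Moreover, the end coming from $T_1$, respectively $T_{k-1}$, is at positive distance from both poles. Thus $d_{p_0}$ and $d_{p_{k-1}}$ are positive, and the sum is less than $2\pi$. In both cases this contradicts Lemma~\ref{lm:GB}.
\end{proof}

\section{Recurrence}\label{sec:rec}

Let $Y\subseteq X$ be an invariant subcomplex with finitely many orbits of triangles. In this section we consider only triangles of $Y$ and their sides. We denote orbits by square brackets. An ordered pair of orbits of sides is \emph{adjacent} if it has the form $([\sigma],[\sigma'])$, where $\sigma$ and $\sigma'$ are distinct sides over the same edge. The two orbits may be equal. There are finitely many adjacent pairs.

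\begin{df}
A \emph{matching} is a symmetric nonnegative function $x$ on the adjacent pairs such that, for every triangle $T$ of $Y$,
$$\sum_{\sigma\subset T}\ell(\sigma)\,n_\sigma=0,\qquad\text{where}\quad \ell(\sigma)=\sum_{[\sigma']}x([\sigma],[\sigma']).$$
\end{df}

The number $\ell(\sigma)$ plays the role of the length of the side $\sigma$.

\begin{lm}\label{lm:return}
Let $x$ be a matching with $x([\sigma'],[\sigma])>0$. Then there are $g\in G$ and a finite straight gallery that begins by entering through $\sigma$ with the vector $n_\sigma$, and ends by leaving through $g\sigma'$ with the vector $-n_{\sigma'}$.
\end{lm}

\begin{proof}
We define a finite directed graph $\Gamma$. Its vertices are the pairs $([T],\omega)$ with $\omega\in\Omega$. Let $([\tau],[\tau'])$ be an adjacent pair, where $\tau,\tau'$ are sides of $T,T'$. For each multiple $\theta\in(0,\pi)$ of $\frac{\pi}{N}$ we add an arc
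$$\big([T],\ \cos\theta\,t_\tau-\sin\theta\,n_\tau\big)\longrightarrow\big([T'],\ \cos\theta\,t_{\tau'}+\sin\theta\,n_{\tau'}\big)$$
of weight $x([\tau],[\tau'])\sin\theta$.

Fix a vertex $([T],\omega)$. Each side $\tau$ through which $\omega$ leaves $T$ accounts for outgoing arcs of total weight $-\ell(\tau)\langle\omega,n_\tau\rangle$. By the symmetry of $x$, each side $\tau$ through which $\omega$ enters accounts for incoming arcs of total weight $\ell(\tau)\langle\omega,n_\tau\rangle$. The incoming weight minus the outgoing weight is therefore
$$\Big\langle\omega,\sum_{\tau\subset T}\ell(\tau)n_\tau\Big\rangle=0.$$

It follows that every arc of positive weight lies on a directed cycle. Indeed, no arc leaves the set of vertices reachable from its head. So the total weight of arcs entering that set is zero, and the set contains the tail.

Apply this to the arc given by $([\sigma'],[\sigma])$ and $\theta=\frac{\pi}{2}$. If $T$ and $T'$ are the triangles of $\sigma$ and $\sigma'$, we obtain a directed path, possibly of length zero, from $([T],n_\sigma)$ to $([T'],-n_{\sigma'})$. For an adjacent pair, every side in the first orbit lies over the same edge as some other side belonging to the second orbit. Hence the path lifts, arc by arc, to a straight gallery starting at $T$ and ending at a translate $gT'$. We take $\sigma$ as its first side and $g\sigma'$ as its last side.
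\end{proof}

The next argument is a version of the construction of free groups in \cite{BB,OP21}.

\begin{pr}\label{pr:free}
Let $\sigma_1,\sigma_2,\sigma_3$ be distinct sides over one edge. If there is a matching $x$ with $x([\sigma_i],[\sigma_j])>0$ for all $i\neq j$, then $G$ contains a free group of rank two.
\end{pr}

\begin{proof}
For $i\in\Z/3$, Lemma~\ref{lm:return} gives $g_i\in G$ and a straight gallery $P_i$ that enters perpendicularly through $\sigma_i$ and leaves perpendicularly through $g_i\sigma_{i+1}$. Let $\overline{P}_i$ be its reverse.

Let $\Theta$ be the graph with two vertices and three edges $\varepsilon_1,\varepsilon_2,\varepsilon_3$, all going from the first vertex to the second. Reading $\varepsilon_i$ as $g_i$ defines a homomorphism $\pi_1(\Theta)\to G$. We show that it is injective. Otherwise its kernel contains a nontrivial cyclically reduced loop
$$\varepsilon_{i_1}\varepsilon_{j_1}^{-1}\cdots\varepsilon_{i_k}\varepsilon_{j_k}^{-1},$$
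where $i_r\neq j_r$ and $j_r\neq i_{r+1}$ for all $r$, with $i_{k+1}=i_1$. Put $h_0=1$ and $h_r=h_{r-1}g_{i_r}g_{j_r}^{-1}$, so that $h_k=1$. Consider the sequence of galleries
$$h_0P_{i_1},\quad h_1\overline{P}_{j_1},\quad h_1P_{i_2},\quad\ldots,\quad h_k\overline{P}_{j_k},\quad h_kP_{i_1}.$$
The gallery $h_{r-1}P_{i_r}$ leaves through $h_{r-1}g_{i_r}\sigma_{i_r+1}$, and the next one enters through $h_{r-1}g_{i_r}\sigma_{j_r+1}$. The gallery $h_r\overline{P}_{j_r}$ leaves through $h_r\sigma_{j_r}$, and the next one enters through $h_r\sigma_{i_{r+1}}$. Each time these are distinct sides over one edge, and both tangential components are zero. So the concatenation is a straight gallery. It contains $P_{i_1}$ twice, contrary to Proposition~\ref{pr:inj}.
\end{proof}

To find matchings we use the following form of linear programming duality.

\begin{thm}[Tucker \cite{Tuc}]\label{thm:tucker}
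For every real matrix $A$ there are vectors $z$ and $u$ such that, coordinatewise,
$$Az=0,\qquad z\geq0,\qquad A^{\top}u\geq0,\qquad z+A^{\top}u>0.$$
\end{thm}

\begin{lm}\label{lm:dual}
There are a matching $x$ and a $G$-invariant real function $y$ on the sides of triangles of $Y$ with the following properties.
\begin{enumerate}
\item[(a)] $\sum_{\sigma\subset T}\lambda_\sigma y(\sigma)=0$ for every triangle $T$ of $Y$.
\item[(b)] $y(\sigma)+y(\sigma')\geq0$ whenever $\sigma,\sigma'$ are distinct sides over one edge.
\item[(c)] If equality holds in \textup{(b)}, then $x([\sigma],[\sigma'])>0$.
\end{enumerate}
\end{lm}

\begin{proof}
Take one copy of $\R^2$ for each orbit of triangles, and let $V$ be their direct sum. For a side $\sigma$ of $T$, let $\nu_\sigma\in V$ be the vector $n_\sigma$ in the summand of $[T]$. Let $A$ be the matrix that has the column $\nu_\sigma+\nu_{\sigma'}$ for each adjacent pair $([\sigma],[\sigma'])$. Take $z$ and $u\in V$ from Theorem~\ref{thm:tucker}, and put
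$$x([\sigma],[\sigma'])=z([\sigma],[\sigma'])+z([\sigma'],[\sigma]),\qquad y(\sigma)=\langle u,\nu_\sigma\rangle.$$
The equation $Az=0$ says that $x$ is a matching. Property (a) follows from \eqref{eq:close}. The coordinate of $A^{\top}u$ at $([\sigma],[\sigma'])$ is $y(\sigma)+y(\sigma')$, which gives (b) and (c).
\end{proof}

\section{Proofs of Theorems~\ref{thm:C} and~\ref{thm:D}}\label{sec:CD}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Lemma~\ref{lm:rat} we may assume that $X$ is normalised. Suppose that $G$ has no nonabelian free subgroup, and take $x$ and $y$ from Lemma~\ref{lm:dual}. By (c) and Proposition~\ref{pr:free}, the function $y$ vanishes on at most two sides over any edge.

Give an orbit $[\sigma]$ the \emph{charge} $1$ if $y(\sigma)<0$, the charge $\frac12$ if $y(\sigma)=0$, and the charge $0$ if $y(\sigma)>0$. Let $Q$ be the total charge.

Consider an edge of $Y$. If $y$ is negative on a side over it, then by (b) it is positive on all the other sides over it. Otherwise at most two sides over it are charged, each with $\frac12$. Hence the orbits of sides over one orbit of edges carry total charge at most $1$, and $Q\leq e$.

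Consider a triangle of $Y$. As there are no inversions, its three sides lie in different orbits. If $y$ is negative on none of them, then by (a) it vanishes on each side with $\lambda_\sigma>0$, and there are at least two such sides. Hence each orbit of triangles carries charge at least $1$, and $Q\geq f$.

Since $f\geq e$, we get $f=Q=e$. By assumption the angles in $Y$ are then positive, so all $\lambda_\sigma$ are positive. Moreover, every orbit of edges and every orbit of triangles carries charge exactly $1$. A triangle with no negative side would have charge $\frac32$. Therefore in each triangle $y$ is negative on one side and positive on the other two. In particular $y$ vanishes nowhere, so there is a negative side over every edge of $Y$.

Choose a negative side $\sigma$ for which $v=-y(\sigma)$ is smallest, and let $\sigma',\sigma''$ be the other sides of its triangle. Each of them lies over the same edge as some negative side, so (b) gives $y(\sigma')\geq v$ and $y(\sigma'')\geq v$. By (a),
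$$\lambda_\sigma v=\lambda_{\sigma'}y(\sigma')+\lambda_{\sigma''}y(\sigma'')\geq(\lambda_{\sigma'}+\lambda_{\sigma''})\,v.$$
This contradicts the strict triangle inequality.
\end{proof}

For Theorem~\ref{thm:D} we need one more lemma.

\begin{lm}\label{lm:collapse}
Let a torsion group $G$ act without inversions on a simply connected normalised complex $X$, preserving angles. Then every invariant subcomplex $Y$ with finitely many orbits of cells deformation retracts onto an invariant subgraph.
\end{lm}

\begin{proof}
Suppose that $Y$ contains a triangle. We claim that some edge has exactly one side of a triangle of $Y$ over it.

Assume the contrary. Let $\Omega'$ be the set of unit vectors whose argument is an odd multiple of $\frac{\pi}{2N}$. No vector in $\Omega'$ is orthogonal to any $n_\sigma$. By \eqref{eq:close}, such a vector enters each triangle through some side and leaves it through some side. By our assumption there is another side over the edge through which it leaves. The vector that continues the gallery through this other side is again in $\Omega'$. We obtain an infinite straight gallery in $Y$ with all vectors in $\Omega'$.

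There are $i<j$ and $g\in G$ with $T_j=gT_i$ and $\omega_j=\omega_i$. The translates of the part from $T_i$ to $T_j$ by powers of $g$ can be joined along their end triangles into a straight gallery. It passes successively through $T_i,gT_i,g^2T_i,\ldots$. By Proposition~\ref{pr:inj} the element $g$ has infinite order. This contradiction proves the claim.

Let $\sigma$ be the only side over some edge, and let $T$ be its triangle. The sides in $Y$ over translates of this edge are exactly the translates of $\sigma$, and each translate of $T$ has one of them. So we can collapse all the translates of $T$ simultaneously across these edges. This gives an invariant subcomplex with fewer orbits of triangles, and we conclude by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Let $G$ be a torsion group generated by $s_1,\ldots,s_r$. By Lemmas~\ref{lm:rat} and~\ref{lm:bar} we may assume that $X$ is normalised and that $G$ acts without inversions. Choose $q\geq1$ such that all the words $s_i^q$ and $(s_is_j)^q$ are trivial in $G$. Fix a vertex $o$ and edge paths $\gamma_i$ from $o$ to $s_io$. Each of these words determines a loop at $o$ made of translates of the $\gamma_i$.

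Let $K$ be a finite connected subcomplex containing the paths $\gamma_i$ and null-homotopies of these loops. Then $Y=GK$ is connected. By Lemma~\ref{lm:collapse} it deformation retracts onto an invariant graph. The preimage of this graph in the universal cover $\widetilde Y$ is a tree $\mathcal T$.

Fix a lift $\tilde o$ of $o$. Let $\tilde s_i$ be the automorphism of $\widetilde Y$ that covers $s_i$ and sends $\tilde o$ to the endpoint of the lift of $\gamma_i$ starting at $\tilde o$. It preserves $\mathcal T$. The automorphisms $\tilde s_i^{\,q}$ and $(\tilde s_i\tilde s_j)^q$ cover the identity and, by the choice of $K$, fix $\tilde o$. Hence they are trivial.

Thus all $\tilde s_i$ and $\tilde s_i\tilde s_j$ have finite order, so each of them fixes a vertex of $\mathcal T$. By Serre's lemma \cite[I.6.5, Corollary 2]{Ser}, finitely many automorphisms of a tree have a common fixed point if they and their pairwise products have fixed points. The image in $X$ of a common fixed point of the $\tilde s_i$ is fixed by $G$.
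\end{proof}

\section{Proof of Theorem~\ref{thm:A}}\label{sec:A}

It remains to pass from polygons to triangles without changing the difference between the numbers of $2$-cells and edges.

\begin{lm}\label{lm:ear}
A $k$-gon with $k\geq3$ and with nonnegative angles of sum $(k-2)\pi$ can be cut by diagonals into triangles, and its angles can be split into nonnegative parts, so that each triangle has angle sum $\pi$. If the original angles are positive, the new ones can be chosen positive.
\end{lm}

\begin{proof}
We use induction on $k$. Let $k\geq4$, let $\alpha_i$, $i\in\Z/k$, be the angles, and put $S_i=\alpha_{i-1}+\alpha_i+\alpha_{i+1}$.

Assume first that the angles are positive. We claim that $\alpha_i<\pi<S_i$ for some $i$. Otherwise $\alpha_i<\pi$ implies $S_i\leq\pi$, and hence $\alpha_{i\pm1}<\pi$. Some angle is less than $\pi$, so $S_i\leq\pi$ for all $i$. This gives $3(k-2)\leq k$, which is false.

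For such an $i$ we can write $\pi-\alpha_i=\beta+\beta'$ with $0<\beta<\alpha_{i-1}$ and $0<\beta'<\alpha_{i+1}$. Cut off the triangle containing the $i$-th corner, with angles $\beta,\alpha_i,\beta'$. What remains is a $(k-1)$-gon with positive angles of sum $(k-3)\pi$.

For nonnegative angles the same argument gives $i$ with $\alpha_i\leq\pi\leq S_i$, and we choose $\beta,\beta'$ satisfying the corresponding weak inequalities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $K$ be the presentation complex, with angles satisfying the weight test. By (W1) no $2$-cell has a single side, and a $2$-cell with two sides has both angles equal to zero. These two sides lie over different edges, since otherwise the link would contain a cycle of length zero.

Collapse such a $2$-cell by identifying its two edges. This preserves the fundamental group, removes one edge and one $2$-cell, and leaves at least one edge. In the link it contracts two disjoint edges of length zero, neither of which is a loop, so (W2) is preserved. Hence we may assume that every $2$-cell has at least three sides.

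Increase the angles until equality holds in (W1), and cut the $2$-cells into triangles using Lemma~\ref{lm:ear}. This only subdivides edges of the link, so the weight test still holds. Each diagonal adds one edge and one $2$-cell. We obtain a finite triangle complex with $e\geq1$ edges and $f=e+m-n$ triangles, whose angles are positive if $m=n$. The group $G$ acts freely on its universal cover $X$, and Theorem~\ref{thm:C} applies with $Y=X$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
If $m\geq n$, apply Theorem~\ref{thm:A}. This includes cyclic presentations, for which $m=n$. If $m\leq n-2$, then by the theorem of Baumslag and Pride \cite{BP} the group has a subgroup of finite index that maps onto a free group of rank two. Such an epimorphism splits.
\end{proof}

\begin{thebibliography}{HIJKW26}

\bibitem[BB95]{BB} W.~Ballmann and M.~Brin, \emph{Orbihedra of nonpositive curvature}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{82} (1995), 169--209.

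\bibitem[BP78]{BP} B.~Baumslag and S.~J. Pride, \emph{Groups with two more generators than relators}, J. London Math. Soc. (2) \textbf{17} (1978), 425--426.

\bibitem[Col73]{Col} D.~J. Collins, \emph{Free subgroups of small cancellation groups}, Proc. London Math. Soc. (3) \textbf{26} (1973), 193--206.

\bibitem[Cor01]{Cor} J.~M. Corson, \emph{On finite groups acting on contractible complexes of dimension two}, Geom. Dedicata \textbf{87} (2001), 161--166.

\bibitem[EH88]{EH} M.~Edjvet and J.~Howie, \emph{Star graphs, projective planes and free subgroups in small cancellation groups}, Proc. London Math. Soc. (3) \textbf{57} (1988), 301--328.

\bibitem[Ger87]{Ger} S.~M. Gersten, \emph{Reducible diagrams and equations over groups}, in: Essays in group theory, Math. Sci. Res. Inst. Publ. 8, Springer, 1987, 15--73.

\bibitem[HO21]{HO} T.~Haettel and D.~Osajda, \emph{Locally elliptic actions, torsion groups, and nonpositively curved spaces}, arXiv:2110.12431.

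\bibitem[HIJKW26]{HIJKW} J.~Hou, H.~Izeki, R.~Ji, A.~Karlsson and Y.~Wu, \emph{Torsion subgroups and fixed-point rigidity in CAT$(0)$ geometry}, arXiv:2603.26158.

\bibitem[MW02]{MW} J.~P. McCammond and D.~T. Wise, \emph{Fans and ladders in small cancellation theory}, Proc. London Math. Soc. (3) \textbf{84} (2002), 599--644.

\bibitem[NOP22]{NOP} S.~Norin, D.~Osajda and P.~Przytycki, \emph{Torsion groups do not act on $2$-dimensional CAT$(0)$ complexes}, Duke Math. J. \textbf{171} (2022).

\bibitem[OP21]{OP21} D.~Osajda and P.~Przytycki, \emph{Tits Alternative for groups acting properly on $2$-dimensional recurrent complexes}, Adv. Math. \textbf{391} (2021).

\bibitem[OP22]{OP22} D.~Osajda and P.~Przytycki, \emph{Tits Alternative for $2$-dimensional CAT$(0)$ complexes}, Forum Math. Pi \textbf{10} (2022).

\bibitem[Pri88]{Pri} S.~J. Pride, \emph{Star-complexes, and the dependence problems for hyperbolic complexes}, Glasgow Math. J. \textbf{30} (1988), 155--170.

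\bibitem[Ser80]{Ser} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem[Tuc56]{Tuc} A.~W. Tucker, \emph{Dual systems of homogeneous linear relations}, in: Linear inequalities and related systems, Ann. of Math. Studies 38, Princeton Univ. Press, 1956, 3--18.

\bibitem[Wil96]{Wil} J.~S. Wilson, \emph{Soluble groups of deficiency $1$}, Bull. London Math. Soc. \textbf{28} (1996), 476--480.

\end{thebibliography}

\end{document}
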